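# Super-exponential enhancement of many-body tunnelling in the double dimer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Satpathi, Ray and Vardi found numerically that resonances raise the tunnelling gap of cat doublets in two coupled Bose-Josephson junctions by orders of magnitude. We prove, for their static Hamiltonian in a weak-coupling regime, that the enhancement grows faster than exponentially with the particle number $N$. The doublet considered has one junction fully excited and the other in its ground state. At the weakest couplings its gap $\Delta$ is typically at most $N^{-N+o(N)}$, while resonances raise it to the optimal value $N^{-N/2+o(N)}$. Between these scales its distribution has a $1/\Delta$ tail. A super-exponential enhancement persists when the coupling mixes a growing number of states around the classical saddle. No semiclassical or random-matrix assumption is used.

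---

A symmetric many-body system can tunnel collectively between two macroscopically distinct configurations, passing through a Schrödinger cat state. The rate is set by the gap of an even-odd doublet, which falls steeply with the particle number. Whether resonances can change this scaling decides how large an object can be made to tunnel.

In chaos-assisted tunnelling, a third level crosses the doublet and repels one of its members [1]. A random-matrix model of such levels gives Cauchy statistics for the gap [2]. Resonant enhancement is also known for one-dimensional triple wells [3], quantum breathers [4], and periodically driven Bose-Josephson junctions [5,6]. Satpathi, Ray and Vardi [7] demonstrated it in a static pair of junctions, by diagonalization up to $N=46$, and suggested that it may greatly enlarge the tunnelling object.

The many-body evidence in these works is numerical or semiclassical. To our knowledge, the growth of the enhancement with $N$ has not been established. The difficulty is to bound from below the coupling to the mediating levels, which is a sum of terms of both signs.

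**Outline.—** We locate a cat doublet of the double dimer and a frequency window in which it is resonant with the saddle region. We then state upper and lower bounds on its gap for all large $N$, and describe their consequences for fluctuations and dynamics. Complete proofs are in the Supplementary Material.

**The double-dimer model.—** The Hamiltonian of Refs. [7,8] is $H=h_L+h_R+\kappa V$, with

$$
h=-\frac\Omega2\,(a_+^\dagger a_-+{\rm h.c.})+\frac U2\sum_{\sigma=\pm}n_\sigma(n_\sigma-1),\qquad
V=-\frac12\sum_{\sigma=\pm}(a^\dagger_{\sigma L}a_{\sigma R}+{\rm h.c.}).\tag{1}
$$

We set $U=\hbar=1$ and take $N=2M$ with $M$ odd. The dimensionless parameters of Ref. [7] are $u=N/\Omega$ and $\omega=\kappa/\Omega$.

**Energy spectrum.—** At $\kappa=0$ the eigenstates $|s\rangle$ are products of exact dimer eigenstates. A dimer with $\nu$ particles in its $j$th excited state is labelled by $p=\nu-2j$. We use the coordinates

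$$n=\nu_L-\nu_R,\qquad d=p_R-p_L,\qquad k=(p_L+p_R)/4 .$$

The mirror symmetry $L\leftrightarrow R$ reverses $n$ and $d$.

Let $|\lambda\rangle$ have $M$ particles in each dimer, with the left dimer in its highest state and the right dimer in its ground state. It has $n=k=0$ and $d=N$. Its mirror image is $|\bar\lambda\rangle$, and $|\lambda_\pm\rangle=(|\lambda\rangle\pm|\bar\lambda\rangle)/\sqrt2$ are cat states of self-trapped excitations. The parity of $j_L+j_R$ is conserved, so we work in the sector with integer $k$.

For $\Omega\approx N^2/32$, the unperturbed energy measured from that of $|\lambda\rangle$ is

$$
D_s=-2k\Omega+\frac{N^2+3n^2-d^2}{16}-k^2+R_s,\qquad R_s=O(N).\tag{2}
$$

Each layer of fixed $k$ has a saddle at $n=d=0$. The states $\lambda,\bar\lambda$ are the minima of the layer $k=0$. Let $\mu$ be the state with $(k,n,d)=(1,2,0)$, next to the saddle of the adjacent layer. It is degenerate with $\lambda$ at a frequency $\Omega_*=N^2/32+O(N)$, that is, at $uN\approx32$.

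**The saddle region.—** The coupling mixes states near the saddle over an energy range of order $\kappa N$. This mixed region holds of order $\kappa N$ states. It is the weak-coupling form of the region in which Ref. [7] finds chaotic motion.

Fix $\alpha>3/2$ and $q>0$, and take

$$
\kappa\in[\kappa_0,2\kappa_0],\quad \kappa_0=qN^{1-\alpha};\qquad |\Omega-\Omega_*|\le W=(1+\kappa_0N)\ln^2N. \tag{3}
$$

Thus $\omega/u$ is of order $N^{-\alpha}$. As $\Omega$ crosses this window, the doublet sweeps through the saddle region. For $\alpha<2$ the number of states in that region diverges with $N$.

**Resonant many-body tunnelling.—** We say that *the doublet exists* if $H$ has an even and an odd eigenstate whose squared overlaps with $|\lambda_+\rangle$ and $|\lambda_-\rangle$, respectively, exceed $1-N^{-1/2}$. The gap $\Delta$ is the absolute difference of their energies. Let $\Pr$ denote the uniform distribution of $\Omega$ on the window (3), and define

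$$
\theta=\min\Big\{\frac12,\ \frac{\alpha}{2+2\sqrt3}\Big\},\qquad \tau=\min\{1,\ \alpha-1\}.
$$

**Theorem.** *Fix $\gamma>0$. For all sufficiently large $N=2M$ with $M$ odd, the following hold.*

*(i) For every $\kappa$ and $\Omega$ in (3), $|\langle\lambda|e^{-iHt}|\lambda\rangle|=1-o(1)$ for $|t|\le N^{(\theta-\gamma)N}$.*

*(ii) For every $\kappa$ in (3) and $0<x\le N^{-\theta N}$,*
$$\Pr(\text{the doublet does not exist, or }\Delta>x)\le N^{-(2\theta-\gamma)N}/x .$$

*(iii) For every $\kappa$ in (3), with probability at least $1-1/N$ the doublet exists and $\Delta\le N^{-(\tau-\gamma)N}$.*

*(iv) For all $\kappa$ in (3) outside a fraction $o(1)$, and $N^{-(1-\gamma)N}\le x\le N^{-(1-\theta+\gamma)N}$,*
$$\Pr(\text{the doublet exists and }\Delta>x)\ge N^{-(1+\gamma)N}/x .$$

By (iii) and (iv), the resonant gap exceeds the typical one by at least

$$N^{(\tau+\theta-1)N-o(N)} .\tag{4}$$

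The exponent is positive for every $\alpha>4-4/\sqrt3\approx1.69$. Some values follow, with corrections $o(N)$ in the exponents omitted.

| $\alpha$ | Typical gap, at most | Resonant gap, at least | Enhancement, at least |
|---|---|---|---|
| $1.8$ | $N^{-0.8N}$ | $N^{-0.671N}$ | $N^{0.129N}$ |
| $2$ | $N^{-N}$ | $N^{-0.634N}$ | $N^{0.366N}$ |
| $\ge1+\sqrt3$ | $N^{-N}$ | $N^{-N/2}$ | $N^{N/2}$ |

The two entries in $\theta$ correspond to two routes out of the doublet. A single hop can rearrange both dimers, at a cost $1/N$ per excitation, and so reaches $\mu$ with amplitude $N^{-N/2}$. Alternatively, $N/(2+2\sqrt3)$ ordinary hops, each costing $N^{-\alpha}$, reach the resonant lines $|d|=\sqrt3|n|$.

**Fluctuations.—** For $\alpha\ge1+\sqrt3$, parts (ii) and (iv) match. For most couplings,

$$
\Pr(\Delta>x)=\frac{N^{-N+o(N)}}{x},\qquad N^{-(1-\gamma)N}\le x\le N^{-(1/2+\gamma)N}. \tag{5}
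$$

To this accuracy, Eq. (5) is the tail of a Cauchy law of width $N^{-N}$. It extends over about $\frac N2\log_{10}N$ decades. No level statistics enter its derivation, in line with the general observation that Cauchy laws do not require them [9].

**Dynamical signature.—** When the doublet exists, $|\lambda\rangle$ evolves into a balanced cat at time $\pi/2\Delta$ and into $|\bar\lambda\rangle$ at time $\pi/\Delta$, with fidelity $1-o(1)$. The gaps in (iv) therefore give complete two-level transfer, with vanishing population of the mediators. For $\alpha\ge1+\sqrt3$ the transfer takes a time $N^{N/2+o(N)}$. By (i), no frequency in the window does better.

**Conclusions.—** Resonances in the static double dimer change the scaling of the tunnelling gap with $N$. They lower its exponent by a finite fraction, and at the weakest couplings they take it from $N\ln N$ to the optimal $\frac12N\ln N$.

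The result has the following limits.

- It is asymptotic, with $u\approx32/N$ and $\omega/u\to0$. It does not cover the fixed-$(u,\omega)$ limit or the particle-imbalance doublets computed in Ref. [7].
- It allows any dynamics in the saddle region, but does not prove that the mediating eigenstates are ergodic.
- For $\alpha<1+\sqrt3$, the bounds (i) and (iv) on the resonant rate do not match.

## References

[1] S. Tomsovic and D. Ullmo, Phys. Rev. E **50**, 145 (1994).
[2] F. Leyvraz and D. Ullmo, J. Phys. A **29**, 2529 (1996).
[3] J. Le Deunff and A. Mouchet, arXiv:0911.4093.
[4] S. Flach, V. Fleurov and A. A. Ovchinnikov, arXiv:cond-mat/0009419.
[5] G. Vanhaele and P. Schlagheck, arXiv:2008.12156.
[6] S. Dengis, N. Dupont, P. Schlagheck and N. Goldman, arXiv:2606.29509.
[7] U. Satpathi, S. Ray and A. Vardi, Phys. Rev. E **106**, L042204 (2022).
[8] M. P. Strzys and J. R. Anglin, Phys. Rev. A **81**, 043616 (2010).
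[9] M. Aizenman and S. Warzel, arXiv:1312.7769.
[10] L. D. Landau and E. M. Lifshitz, *Quantum Mechanics*, §51.
[11] C. Bachas, Nucl. Phys. B **377**, 622 (1992).
[12] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
[13] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983).
[14] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).
[15] C. L. Fefferman, J. Shapiro and M. I. Weinstein, *Magnetic double-wells: lower bounds on tunneling*, preprint.

---

# Supplementary Material

Sections I and II treat a single dimer. Section III proves (i) and (ii), Sec. IV proves (iii), and Sec. V proves (iv).

Throughout, $N$ is large, and $C,c$ are positive constants independent of $N$ that may change from line to line. Factors $C^{\pm N}$ are included in $N^{o(N)}$. The Hilbert space has dimension at most $N^3$. We write $|s-s'|=|n-n'|+|p_L-p_L'|+|p_R-p_R'|$.

## I. Spectrum of a single dimer

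With $b,c=(a_+\pm a_-)/\sqrt2$ and $\hat p=b^\dagger b-c^\dagger c$,

$$h=-\tfrac12\Omega\hat p+I,\qquad I=\tfrac14\big(b^{\dagger2}b^2+c^{\dagger2}c^2+4b^\dagger c^\dagger cb+b^{\dagger2}c^2+c^{\dagger2}b^2\big).$$

**Lemma 1.** *Let $\nu\le N$, and let $\Omega$ be complex with $|\Omega-N^2/32|\le N^2/64$. The eigenvalues of $h$ are simple and analytic in $\Omega$, and*

$$E_{\nu,p}=-\frac{\Omega p}2+\frac{3\nu^2-p^2}8-\frac\nu4+\frac{e_2(\nu,p)}\Omega+\frac{e_3(\nu,p)}{\Omega^2}+O(1/N),$$

*where $e_r$ is a fixed real polynomial of degree at most $r+1$. The eigenvectors $\phi_{\nu,p}$ can be chosen analytic, real for real $\Omega$, and normalized by $\phi^T\phi=1$. The matrix they form has norm at most $C$.*

*Proof.* Conjugate $h$ successively by $\exp(A_r/\Omega^r)$ for $r=1,2,3$. Here $A_r$ is the real antisymmetric polynomial in the mode operators that cancels the $p$-changing terms of order $\Omega^{1-r}$.

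A commutator of polynomials of degrees $m,m'$ has degree at most $m+m'-2$. Hence $A_r$ and the term of order $\Omega^{1-r}$ have degree at most $2r+2$. The exponentials are therefore bounded, and the term of order $\Omega^{1-r}$ has norm $O(N^{3-r})$.

Taylor's formula leaves the stated diagonal matrix plus a remainder of norm $O(1/N)$. The diagonal entries are at least $cN^2$ apart, so ordinary perturbation theory completes the proof. ∎

For complex $\Omega$, matrix elements are taken with transposes. Then $H$ equals the unperturbed energy of $\lambda$ plus $D+\kappa V$, and both matrices are analytic in $\Omega$.

Lemma 1 gives Eq. (2). Up to $O(1/N)$, the remainder $R_s$ is $N$ times a polynomial in $(n,d,k)/N$ with bounded coefficients. This polynomial is even under $(n,d)\to(-n,-d)$. With Cauchy's estimate in $\Omega$, we obtain near $\Omega_*$

$$|R_s-R_{s'}|\le C|s-s'|,\qquad R_\lambda=0,\qquad \partial_\Omega D_s=-2k+O(1/N).\tag{S1}$$

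For $k=1$ and $n=\pm2$, the oddness of $M$ forces $d\in4\mathbb Z$. Evenness of the polynomial then gives

$$D_s-D_\mu=-d^2/16+O\big((1+d^2)/N\big).\tag{S2}$$

## II. Matrix elements between distant dimer levels

These are matrix elements of Landau's type [10]. Bachas [11] used recursion relations to bound their analogues for the anharmonic oscillator from above. We also need a lower bound, which comes from combining a recursion with Sturm's oscillation theorem.

**Lemma 2.** *Under the assumptions of Lemma 1, with $\nu<N$,*
$$|\phi_{\nu+1,p+l}^T\,a_\pm^\dagger\,\phi_{\nu,p}|\le C\sqrt N\,(C/N)^{(|l|-1)/2}.$$

*Proof.* Put $\Phi(O)=\phi_{\nu+1,p+l}^TO\phi_{\nu,p}$. For a normal-ordered polynomial $O$, let $\|O\|_*$ be the sum of the moduli of its coefficients, with a monomial of degree $m$ weighted by $N^{m/2}$. Then $|\Phi(O)|\le C\|O\|_*$.

If $O$ has degree $m\le CN$, then $[I,O]$ has degree at most $m+2$. Counting single and double contractions gives $\|[I,O]\|_*\le CNm\|O\|_*$.

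For a monomial $O$ that shifts $p$ by $l'$, evaluating $\Phi([h,O])$ in two ways gives

$$\big(E_{\nu+1,p+l}-E_{\nu,p}+\Omega l'/2\big)\,\Phi(O)=\Phi([I,O]).$$

By Lemma 1, the bracket has modulus at least $\frac12|\Omega|(|l|-|l'|-c_0|l|/N)$ for a constant $c_0$.

Iterate this identity $r$ times, starting from $a_\pm^\dagger$. At step $i=0,\dots,r-1$, both the degree and $|l'|$ are at most $2i+1$. The step therefore multiplies the bound by at most

$$\frac CN\,\frac{2i+1}{|l|-2i-1-c_0|l|/N}.$$

If $c_0|l|\le N$, take $r=(|l|-1)/2$. Otherwise reduce this $r$ by $\lceil c_0\rceil$, which loses a factor $N^{\lceil c_0\rceil}\le C^{|l|}$. In both cases the denominator is at least $2(r-i)-1$, so the product is at most $(C/N)^r$. ∎

**Lemma 3.** *Let $\Omega$ be real, and let $\phi,\chi$ be eigenstates with $\nu$ and $\nu+1\le N$ particles. Suppose one of them is a ground state or a highest state. Let $K$ be the index of the other, counted from the same end of its own spectrum and starting at zero. Then*
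$$|\langle\chi|a_+^\dagger|\phi\rangle|\ge c^NN^{-K}.$$

*Proof.* Put $z=(n_+-n_-)/2$ and $S=a_+^\dagger a_-$. Up to a constant in each particle-number sector, $h=z^2-\frac\Omega2(S+S^\dagger)$. Let $\epsilon,\epsilon'=O(N^3)$ be the eigenvalues of this operator on $\phi,\chi$. For a polynomial $P$ define

$$X_\pm[P]=\langle\chi|a_\pm^\dagger P(z)|\phi\rangle,\qquad Z[P]=\langle\chi|a_+^\dagger SP(z)|\phi\rangle .$$

The two eigenvalue equations give

$$
\begin{aligned}
\epsilon'X_+[P]&=X_+[(z+\tfrac12)^2P]-\tfrac\Omega2\big(Z[P]+X_-[(\tfrac\nu2+z+1)P]\big),\\
\epsilon X_+[P(z-1)]&=X_+[z^2P(z-1)]-\tfrac\Omega2\big(Z[P]+X_-[(\tfrac\nu2+z)P(z-2)]\big).
\end{aligned}
$$

Subtracting eliminates $Z$:

$$
X_+\big[((z+\tfrac12)^2-\epsilon')P(z)-(z^2-\epsilon)P(z-1)\big]
=\tfrac\Omega2X_-\big[(\tfrac\nu2+z+1)P(z)-(\tfrac\nu2+z)P(z-2)\big].\tag{S3}
$$

*Growth of the moments.* For $P=z^r$, the left polynomial in (S3) has leading term $(r+1)z^{r+1}$. All other terms, on either side, have degree at most $r$. Parity under $+\leftrightarrow-$ gives $|X_-[z^i]|=|X_+[z^i]|$.

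Set $m_r=(AN^3)^r/r!$ with $A\ge1$, and define $\|\sum P_iz^i\|=\sum|P_i|m_i$. For $r\le N$ we have $m_{r-i}\le N^{-2i}m_r$. By the binomial theorem, the terms of degree at most $r$ in (S3), including the factor $\Omega/2$, have total norm at most $C_0N^3m_r$. The constant $C_0\ge1$ is independent of $A$. Choosing $A=C_0$, induction yields

$$|X_+[z^r]|\le m_r\,|X_+[1]|,\qquad r\le N.\tag{S4}$$

*A moment without cancellation.* In the basis $n_+=i$, the matrix $h$ is tridiagonal with negative off-diagonal entries $-\Omega t_i/2$. In the $\nu$-particle sector, $t_i=\sqrt{(i+1)(\nu-i)}$. The ground state is positive and the highest state alternates in sign. By Sturm's theorem, the sequence $\chi_{i+1}\phi_i$ has $K'\le K$ sign changes.

Choose a monic $P$ of degree $K'$ with one root, midway between adjacent lattice points, at each sign change. All terms of

$$X_+[P]=\sum_i\sqrt{i+1}\,\chi_{i+1}\phi_iP(i-\nu/2)$$

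then have the same sign. We bound one of them from below, using three facts.

- At every lattice point $|P|\ge K'!/4^{K'}$, because the $r$th nearest root is at distance at least $r/4$.
- Every component of the extremal state has modulus at least $c^N$. Indeed, its eigenvalue equation has no cancellations, so adjacent moduli have ratio at least $ct_i/N$. Also $t_i\le N$ and $\prod(t_i/N)=\nu!/N^\nu\ge e^{-N}$, and likewise for $\nu+1$ particles.
- The other state has a component of modulus at least $(N+1)^{-1/2}$. By parity it can be chosen among those occurring in the sum.

Hence $|X_+[P]|\ge c^NK'!$. The roots of $P$ have modulus at most $N$, so $\|P\|\le Cm_{K'}$. Now (S4) and $K'!\ge e^{-N}N^{K'}$ give

$$|X_+[1]|\ge c^NK'!^2N^{-3K'}\ge c^NN^{-K}.\qquad∎$$

**Consequences for $V$.** We have $\|V\|\le CN$, and $V_{ss'}=0$ unless $|n-n'|=2$. Put $\ell=|p_L-p_L'|+|p_R-p_R'|\ge2$. Lemma 2 gives

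$$|V_{ss'}|\le CN(C/N)^{\ell/2-1}.\tag{S5}$$

For given $s$ and $\ell$ there are at most $C\ell$ such states $s'$, and $|d-d'|\le\ell$.

The two terms $\sigma=\pm$ of $V$ contribute equally within our parity sector. Each element of $V$ is thus a product of two single-dimer elements of $a_+^\dagger$. The state $\mu$ has $(\nu_L,j_L)=(M+1,\frac{M-1}2)$ and $(\nu_R,j_R)=(M-1,\frac{M-3}2)$.

For $V_{\mu\lambda}$, the indices $K$ in Lemma 3 are $\frac{M+3}2$ and $\frac{M-3}2$. For $V_{\mu\bar\lambda}$ they are $\frac{M-1}2$ and $\frac{M+1}2$. Each pair sums to $M$, so at $\Omega_*$

$$|V_{\bar\lambda\mu}V_{\mu\lambda}|\ge c^NN^{-N}.\tag{S6}$$

## III. Elimination of the nonresonant states

Let $w$ be the energy measured from the unperturbed energy of $\lambda$. We allow complex parameters with

$$|\Omega-\Omega_*|\le\sqrt N,\qquad |w|\le\sqrt N,\qquad |\kappa|\le\kappa_0\ln N.$$

Since $\alpha>3/2$, both $|\kappa|N$ and $W$ are $o(\sqrt N)$.

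Fix $\theta'<\theta$ and $\delta>0$ such that

$$v:=N^{-\theta'(1-5\delta)N}\le N^{-(\theta-\gamma/4)N}.$$

Let $B=\{s:\ k\ge1,\ |d|\le\sqrt3|n|+\delta N\}$. Let $G$ contain all remaining states except $\lambda,\bar\lambda$.

Always $|d|\le N$ and $|k|\le N/4$, and for $k=0$ also $|d|+|n|\le N$. Equations (2) and (S1) then give $|w-D_s|\ge cN^2$ on $G$, with one exception. In the *corners*, defined by $k=0$ and $|d|\ge(1-\delta)N$, they give $|w-D_s|\ge cN$.

**Weighted estimate.** Following Combes and Thomas [12], introduce the weight

$$\rho(s)={\rm sgn}(d)\,\min\big\{(|d|-\sqrt3|n|-\delta N)_+,\ (1-5\delta)N\big\}.$$

It vanishes on $B$, and $\rho(\lambda)=-\rho(\bar\lambda)=(1-5\delta)N$. A step of $V$ changes it by at most $\ell+2\sqrt3$. Since $\theta'<1/2$, (S5) gives

$$|\kappa|\sum_{s'}|V_{ss'}|N^{\theta'|\rho(s)-\rho(s')|}\le C|\kappa|N^{1+\theta'(2+2\sqrt3)}=o(N^2).$$

For $s$ in a corner, steps with $\ell\le\delta N/2$ leave $\rho$ unchanged. The same sum is then at most $C|\kappa|N=o(N)$.

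The Neumann series for $(w-D_G-\kappa V_G)^{-1}$ therefore converges in this weighted row-sum norm. Eliminating $G$ gives an effective hopping matrix on $\{\lambda,\bar\lambda\}\cup B$,

$$\tilde V(w)=\kappa V+\kappa^2V(w-D_G-\kappa V_G)^{-1}V,$$

which satisfies

$$\|\tilde V\|\le C|\kappa|N,\qquad |\tilde V_{s\lambda}|\le N^Cv\quad(s\in B),\qquad |\tilde V_{\bar\lambda\lambda}|\le N^Cv^2.\tag{S7}$$

By Cauchy's estimate, $\partial_w\tilde V$ and $\partial_\Omega\tilde V$ have norm $o(1)$ on the discs of half the radius. Hence $w=\tilde V_{\lambda\lambda}(w)$ has a unique analytic solution $w_0(\Omega,\kappa)=O(|\kappa|N)$ there.

**Proof of (i).** For real parameters, let
$$\psi=\lambda+(w_0-D_G-\kappa V_G)^{-1}\kappa V\lambda,$$
where $V\lambda$ is restricted to $G$. Then $\|\psi-\lambda\|\le C\kappa$. The only nonzero components of $(D+\kappa V-w_0)\psi$ are $\tilde V_{s\lambda}$ with $s\in B\cup\{\bar\lambda\}$. Thus $\psi$ is stationary up to an error $|t|N^Cv$, which proves (i). ∎

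**The resonant block.** Put $\mathcal A(\Omega)=w_0-D_B-\tilde V_B(w_0)$. By (S1), $\partial_\Omega\mathcal A$ is the diagonal matrix $2k$ plus a matrix of norm $o(1)$. On $B$ we have $1\le k\le N/4$.

Let $\kappa$ be real. For real $\Omega$, every eigenvalue of $\mathcal A$ increases with slope at least one. The set $\mathcal Z$ of real zeros of $\det\mathcal A$ in $|\Omega-\Omega_*|\le2W$ therefore has at most $N^3$ points.

Define $\zeta=\min\{1,{\rm dist}(\Omega,\mathcal Z)\}$. For $|{\rm Re}\,\Omega-\Omega_*|\le W$ and $|{\rm Im}\,\Omega|\le W$,

$$\|\mathcal A^{-1}\|\le CN/\zeta.\tag{S8}$$

To see this, note first that on the real axis the slope bound gives $\|\mathcal A^{-1}\|\le1/\zeta$. Since $\|\partial_\Omega\mathcal A\|\le N$, this extends to $|{\rm Im}\,\Omega|\le\zeta/4N$ by perturbation. For larger imaginary parts, use $|{\rm Im}\langle\varphi,\mathcal A\varphi\rangle|\ge|{\rm Im}\,\Omega|\,\|\varphi\|^2$.

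For complex $\kappa$, take $|{\rm Im}\,\Omega|=Y:=C_1W/\ln N$ with $C_1$ large. Then $|{\rm Im}\,D_s|\ge Y$ on $B$, and $Y$ dominates $|w_0|+\|\tilde V\|+1$. So (S8) holds there too, with $\zeta=1$.

**The doublet.** In the even and odd sectors, the eigenvalue equation is

$$w=\tilde V_{\lambda\lambda}\pm\tilde V_{\bar\lambda\lambda}+\xi_\pm^T(w-D_B-\tilde V_B)^{-1}\xi_\pm,\qquad \xi_\pm=(\tilde V_{B\lambda}\pm\tilde V_{B\bar\lambda})/\sqrt2 .$$

Suppose $\zeta\ge\eta_0:=N^{C_2}v$, with $C_2$ large. On the disc $|w-w_0|\le\zeta/N^2$, the inverse in this equation is still bounded by $CN/\zeta$. By (S7), the last two terms are at most $N^Cv^2/\zeta\ll\zeta/N^2$.

Rouché's theorem gives one root $w_\pm$ for each sign, analytic in the parameters, with $|w_\pm-w_0|\le N^Cv^2/\zeta$. Hence the signed gap $f=w_+-w_-$ satisfies

$$|f|\le N^Cv^2/\zeta\le1.\tag{S9}$$

For real parameters, the corresponding eigenvectors have components of norm at most $N^Cv/\zeta$ on $B$ and $O(\kappa)+N^Cv/\zeta$ on $G$. With $C_2$ large, the doublet therefore exists, and $\Delta=|f|$.

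**Proof of (ii).** The event in (ii) requires $\zeta<\max\{\eta_0,N^Cv^2/x\}$. For $x\le N^{-\theta N}\le v$, this set of frequencies has measure at most $N^Cv^2/x$. ∎

## IV. The typical gap

Take real parameters with $\zeta\ge N^{-5}$, which has probability at least $1-1/N$. Let $H'$ be $D+\kappa V$ with $\lambda,\bar\lambda$ deleted. By (S8), $\|(w-H')^{-1}\|\le N^7$ for $w$ between $w_-$ and $w_+$.

The two energies solve $w_\pm=\Sigma_\pm(w_\pm)$, where
$$\Sigma_\pm(w)=\kappa^2\langle\lambda_\pm|V(w-H')^{-1}V|\lambda_\pm\rangle.$$
Since $\Sigma_-$ is decreasing between $w_-$ and $w_+$,

$$\Delta\le2|T(w_+)|,\qquad T(w)=\kappa^2\langle\bar\lambda|V(w-H')^{-1}V|\lambda\rangle.\tag{S10}$$

We bound $T$ with a second weight. It is kept constant on clusters of nearly resonant states, as in multiscale analysis [13].

Fix $\tau'<\tau$ and $\beta>0$ with $\tau'+2\beta<\tau$. Let $B'=\{s\ne\lambda,\bar\lambda:|D_s|\le N^{1-\beta}\}$, and let $\rho'$ be any function of $d$ with Lipschitz constant one. By (S5),

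$$\kappa\sum_{s'}|V_{ss'}|\,N^{\tau'|\rho'(s)-\rho'(s')|/2+\beta|s-s'|/4}\le CN^{2-\alpha+\tau'+\beta}=o(N^{1-\beta}).$$

As in Sec. III, we can eliminate every state outside $\{\lambda,\bar\lambda\}\cup B'$. The resulting effective hopping obeys

$$|\tilde V'_{ss'}|\le N^{C-\tau'|\rho'(s)-\rho'(s')|/2-\beta|s-s'|/4},\tag{S11}$$

with $C$ independent of $\rho'$. Fix $L$ such that $C-\beta L/4\le-20$.

**Close pairs in $B'$.** Suppose $s,s'\in B'$ and $|s-s'|\le L$. Equation (2) forces them to have the same $k$, with $1\le k\le4$. Put $n_1=n'-n$ and $d_1=d'-d$, and suppose $d_1\neq0$. Equations (2) and (S1) give

$$3n^2-d^2=(k-1)N^2+O(N),\qquad 3nn_1-dd_1=O(N^{1-\beta}).$$

If $n_1=0$, then $d=O(N^{1-\beta})$. Otherwise,

$$\Big(\frac{d_1^2}{3n_1^2}-1\Big)d^2=(k-1)N^2+O(N^{2-\beta}).$$

The bracket is nonzero because $\sqrt3$ is irrational. In either case $d/N$ lies within $O(N^{-\beta/2})$ of a finite set that depends only on $L$.

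Choose $\rho'$ to have slope zero on the corresponding intervals of $d$, enlarged by $L$, and slope one elsewhere. Then $\rho'$ agrees on all close pairs, and $\rho'(\lambda)-\rho'(\bar\lambda)=2N-o(N)$.

**Proof of (iii).** Conjugate the matrix $w-D_{B'}-\tilde V'_{B'}$ by $N^{\pm\tau'\rho'/2}$. Entries between close pairs are unchanged, so by (S11) the matrix changes by $O(N^{-17})$ in norm. Its inverse is a block of $(w-H')^{-1}$. The conjugated inverse therefore has norm at most $2N^7$.

Insert this bound and (S11) into

$$T=\tilde V'_{\bar\lambda\lambda}+\tilde V'_{\bar\lambda B'}(w-D_{B'}-\tilde V'_{B'})^{-1}\tilde V'_{B'\lambda}.$$

The result is $|T|\le N^{-\tau'N+o(N)}$. Taking $\tau'>\tau-\gamma$ in (S10) proves (iii). ∎

## V. Existence and statistics of the resonances

The second-order term in $\kappa$ need not dominate the gap at the couplings (3). We use it only as a Taylor coefficient of an analytic function. Lower bounds obtained from analyticity in a parameter appear, in other settings, in Refs. [14,15].

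**Step 1: a filtered gap.** For $|{\rm Im}\,\Omega|=Y$, the function $f$ is analytic in $|\kappa|\le\kappa_0\ln N$. Perturbation theory gives

$$f=\kappa^2f_2+O(\kappa^3),\qquad f_2=-2\sum_{s:\,n=\pm2}\frac{V_{\bar\lambda s}V_{s\lambda}}{D_s}.$$

By (2), (S1) and (S2), the possible poles of $f_2$ within $2W$ of $\Omega_*$ are real and come from $k=1$. They lie at $\Omega_s=\Omega_*-d^2(1+o(1))/32$ with $d\in4\mathbb Z$, and there are $O(\sqrt W)$ of them. The point $\Omega_*$ itself comes only from $\mu$ and its mirror image, which contribute equally.

Define

$$g(\Omega)=\exp\Big[-12N\ln N\,\frac{(\Omega-\Omega_*)^2}{W^2}\Big]\prod_{s:\,d\ne0}\frac{\Omega-\Omega_s}W,$$

where the product runs over the other poles just listed. On the rectangle $|{\rm Re}\,\Omega-\Omega_*|\le W$, $|{\rm Im}\,\Omega|\le Y$, we have $|g|\le N^{o(N)}$. Where also $|{\rm Re}\,\Omega-\Omega_*|\ge W/2$, we have $|g|\le N^{-3N+o(N)}$. At the centre, $|g(\Omega_*)|\ge N^{-o(N)}$.

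Let $\Gamma$ consist of the two horizontal sides of the rectangle, oriented counterclockwise, and set

$$F(\kappa)=\frac1{2\pi i}\int_\Gamma g\,f\,d\Omega=F_2\kappa^2+O(\kappa^3).$$

By (S9), $|F|\le N^{o(N)}$ for $|\kappa|\le\kappa_0\ln N$.

To evaluate $F_2$, add the vertical sides, on which $|gf_2|\le N^{-3N+o(N)}$. The only pole of $gf_2$ inside the contour is $\Omega_*$. Its residue is $(2+o(1))\,g(\Omega_*)V_{\bar\lambda\mu}V_{\mu\lambda}$, so (S6) gives

$$|F_2|\ge N^{-N-o(N)}.$$

**Step 2: finite coupling.** Put $\Psi(y)=F(\kappa_0y)/(F_2\kappa_0^2y^2)$. Then $\Psi(0)=1$, and $|\Psi|\le N^{2N}$ on $|y|\le\ln N$.

Let $r=\sqrt{\ln N}$. By Jensen's formula, $\Psi$ has $O(N\ln N/\ln\ln N)$ zeros $y_i$ in $|y|<r$. Divide $\Psi$ by their Blaschke factors for this disc, and apply Harnack's inequality to the zero-free quotient. For $1\le y\le2$ this gives

$$\ln|\Psi(y)|\ge\sum_i\ln\frac{|1-y/y_i|}2-\frac{8N\ln N}{r-2}.$$

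The negative part of each summand has integral at most $C$ over $[1,2]$. The negative part of $\ln|\Psi|$ therefore has integral $O(N\ln N/\ln\ln N)$. By Markov's inequality, for all $\kappa\in[\kappa_0,2\kappa_0]$ outside a fraction $O((\ln\ln N)^{-1/2})$,

$$|F(\kappa)|\ge N^{-N-o(N)}.\tag{S12}$$

Fix such a real $\kappa$.

**Step 3: a large gap at complex frequency.** Let $N^6\eta_0\le\eta\le N^{-10}$. Close $\Gamma$ by two vertical segments in $W/2\le|{\rm Re}\,\Omega-\Omega_*|\le3W/4$, at distance at least $N^{-4}$ from $\mathcal Z$. This is possible because $\mathcal Z$ has at most $N^3$ points. The pieces added and discarded change $F$ by at most $N^{-3N+o(N)}$.

Since $f$ is analytic where $\zeta\ge\eta_0$, the contour shrinks to the boundary of the union of discs of radius $\eta$ around the enclosed points of $\mathcal Z$. This boundary has length at most $2\pi N^3\eta$. By (S12), it contains a point $\Omega_1$ with

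$$\zeta(\Omega_1)=\eta,\qquad |f(\Omega_1)|\ge x_1:=N^{-N-o(N)}/\eta.\tag{S13}$$

**Step 4: real frequencies.** We use the following fact twice. Suppose $|f|\le1$, $|f(\Omega_0)|\ge y\ge N^{-3N}$, and $\ln|f(\Omega_0)|\le\int\ln|f|\,dm$ for a probability measure $m$. Then

$$m\{|f|\ge y/2\}\ge\frac{\ln2}{\ln(2/y)}\ge N^{-2}.\tag{S14}$$

First let $m$ be the uniform measure on the circle of radius $\eta/2$ around $\Omega_1$. The part of this circle with $|{\rm Im}\,\Omega|<\eta N^{-5}$ has measure $O(N^{-5/2})$. Since $f$ is real on the real axis, (S14) yields a point $\Omega_2$ with

$$\eta N^{-5}\le{\rm Im}\,\Omega_2\le2\eta,\qquad \zeta(\Omega_2)\ge\eta/2,\qquad |f(\Omega_2)|\ge x_1/2 .$$

Next take the upper half-disc of radius one centred at ${\rm Re}\,\Omega_2$, and remove the discs of radius $\eta_0$ around $\mathcal Z$. Let $m$ be the harmonic measure of this domain seen from $\Omega_2$. The large arc has measure $O(\eta)$. The small arcs have total measure $O(N^3\eta_0/\eta)=O(N^{-3})$.

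By (S14), the real boundary points with $|f|\ge x_1/4$ have harmonic measure at least $N^{-2}/2$. On the real axis, this measure is dominated by the Poisson kernel of the half-plane, which is at most $1/(\pi\,{\rm Im}\,\Omega_2)$. These points therefore have Lebesgue measure at least $\eta N^{-7}$. They lie in the window (3) and have $\zeta\ge\eta_0$, so the doublet exists there and $\Delta\ge x_1/4$.

**Proof of (iv).** Given $x$, choose $\eta$ in (S13) so that $x_1=5x$. The range of $x$ in (iv), together with $v\le N^{-(\theta-\gamma/4)N}$, ensures $N^6\eta_0\le\eta\le N^{-10}$. Hence

$$\Pr(\text{the doublet exists and }\Delta>x)\ge\frac{\eta N^{-7}}{2W}=\frac{N^{-N-o(N)}}x .$$

This proves (iv) and completes the proof of the theorem. ∎
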